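\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\ft{{\mathfrak t}}
\def\bi{{\mathbf i}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\Lm{\Lambda}
\def\rad{\operatorname{rad}}
\def\im{\operatorname{im}}

\title{A GAGA principle for quivers with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the formal and the analytic classification of quivers with potentials. Suppose that the formal Jacobi algebra of an analytic potential is a finite module over its centre, as is the case for noncommutative crepant resolutions and contraction algebras. We prove that the analytic Jacobi algebra is then finite over a ring of convergent power series, and that every formal right equivalence with another analytic potential can be approximated by analytic ones. For arbitrary analytic potentials, we prove that mutation is a well-defined involution on analytic right equivalence classes. These results answer two questions of Hua and Keller. Without the finiteness hypothesis the two classifications differ, in contrast with commutative singularity theory. A formal class can contain the \'Ecalle--Voronin moduli, and for $|q|=1$ the potential $xyz-q\,xzy$ has a unique analytic structure exactly when $q$ is a root of unity or satisfies Brjuno's condition.
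\end{abstract}

\section{Introduction}

A simple collection of objects in a 3-Calabi--Yau category gives rise to a quiver with potential, and the potential is determined up to a formal change of variables \cite{Gin, VdB}. For coherent sheaves on a projective threefold, Toda \cite{Toda} showed that it can be chosen convergent. Convergent potentials were used by Davison \cite{Dav} and studied systematically by Hua and Keller \cite{HK}. This paper is about whether the choice of a convergent representative matters. For functions of commuting variables it does not: by Artin's theorem \cite{Artin}, formally equivalent holomorphic germs are holomorphically equivalent.

Let $Q$ be a finite quiver. A potential $\Phi=\sum_c a_c\,c$ is \emph{analytic} if $\sum_c|a_c|r^{|c|}$ is finite for some $r>0$. Such a potential has a formal Jacobi algebra $\wh\Lm(Q,\Phi)$ and an analytic one $\wt\Lm(Q,\Phi)$. Two analytic potentials are \emph{analytically right equivalent}, written $\Phi\sim_a\Psi$, if they differ by a convergent change of the arrows. By an \emph{analytic structure} on $\Phi$ we mean an analytic right equivalence class contained in its formal class.

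The comparison has so far rested on finite determinacy, which is proved in \cite{HZ1} for formal potentials and in \cite[Theorem 4.4]{HK} for analytic ones, when the respective Jacobi algebra is finite dimensional. Hua and Zhou \cite{HZ2} have since shown that a formal potential is finitely determined only if its Jacobi algebra has a finite dimensional trace space. So this method does not reach even $xyz-xzy$. For general potentials, \cite[Proposition 6.9]{HK} compares the Chern--Simons functions, one dimension vector at a time. Two questions are left open in \cite{HK}:
\begin{enumerate}
\item[$\bullet$] If $\wh\Lm(Q,\Phi)$ is finite dimensional, is $\wt\Lm(Q,\Phi)$ finite dimensional (Remark 3.18)?
\item[$\bullet$] Is the mutation of an analytic potential unique up to analytic right equivalence (Remarks 6.4 and 6.7)?
\end{enumerate}
Our results fall into three groups.

\paragraph{The comparison theorem}
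The main result replaces finite dimensionality by finiteness over the centre.

\begin{theorem}[Theorems \ref{finite} and \ref{approx}]\label{main1}
Let $Q$ be a finite quiver and $\Phi$ an analytic potential such that $\wh\Lm(Q,\Phi)$ is a finitely generated module over its centre.
\begin{enumerate}
\item[$(1)$] The algebra $\wt\Lm(Q,\Phi)$ is a finite algebra over a ring $\CC\{t_1,\dots,t_d\}$ of convergent power series, with completion $\wh\Lm(Q,\Phi)$. In particular it is noetherian and embeds into $\wh\Lm(Q,\Phi)$.
\item[$(2)$] Every formal right equivalence from an analytic potential to $\Phi$ agrees to any prescribed order with an analytic right equivalence. In particular $\Phi$ has exactly one analytic structure.
\end{enumerate}
\end{theorem}

The hypothesis holds whenever $\wh\Lm(Q,\Phi)$ is a noncommutative crepant resolution or a quotient of one. This includes McKay quivers of finite subgroups of $SL_3(\CC)$, consistent dimer models, and contraction algebras both of flops and of divisor-to-curve contractions (cf.\ \cite{BW}). In these cases all convergent representatives are related by changes of variables that converge on a fixed ball of matrices of every size. Part $(1)$ also answers the first question above.

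\paragraph{Mutation}
The second question has a positive answer with no finiteness hypothesis.

\begin{theorem}[Theorem \ref{mutation}]\label{main2}
Let $Q$ have no loops and let $k$ be a vertex on no $2$-cycle. Mutation at $k$ is well defined on analytic right equivalence classes of reduced analytic potentials, and it is an involution. It induces a bijection between the analytic structures on $(Q,\Phi)$ and those on $\mu_k(Q,\Phi)$.
\end{theorem}

\paragraph{Moduli of analytic structures}
For an invertible holomorphic germ $f:(\CC,0)\to(\CC,0)$, consider the potential
\[
W_f=zxy-zy\,f(x)
\]
on the three-loop quiver. For $f(s)=qs$ it is $W_q=xyz-q\,xzy$.

\begin{theorem}[Theorems \ref{germs} and \ref{brjuno}, Corollary \ref{parabolic}]\label{main3}\
\begin{enumerate}
\item[$(1)$] If $f$ and $g$ are formally conjugate, then $W_f$ and $W_g$ are formally right equivalent. We have $W_f\sim_aW_g$ if and only if $g$ is analytically conjugate to $f$ or to its inverse.
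\item[$(2)$] The polynomial potentials $z(xy-yx-xyx)$ and $z(xy-yx-yx^2-yx^3)$ are formally but not analytically right equivalent. They have uncountably many analytic structures.
\item[$(3)$] Let $|q|=1$. Then $W_q$ has exactly one analytic structure if and only if $q$ is a root of unity or satisfies Brjuno's condition.
\end{enumerate}
\end{theorem}

The formal Jacobi algebra of $W_f$ is noetherian, since its associated graded algebra is a quotient of a quantum polynomial ring. Hence the hypothesis in Theorem \ref{main1}(2) cannot be weakened to noetherianity. Uniqueness also fails on a quiver without loops and $2$-cycles (Proposition \ref{P2}), so Theorem \ref{main2} does not follow from its formal counterpart. We do not settle $(3)$ for $|q|\neq1$, and we do not discuss which formal potentials admit an analytic structure.

The main difficulty in Theorem \ref{main1} is that the hypothesis provides only formal central elements, which are central only modulo the closure of the Jacobi ideal. We build a convergent model by Artin approximation, controlling its size by the method of Eisenbud \cite{Eis} and Conrad--de Jong \cite{CdJ}. We then identify it with $\wt\Lm(Q,\Phi)$ using a noncommutative form of the Weierstrass finiteness theorem (see \cite{GR} for the classical one). The use of Moser's method for potentials comes from \cite{HZ1,HK}. The algebraic steps in Theorem \ref{main2} follow Derksen--Weyman--Zelevinsky \cite{DWZ}. Theorem \ref{main3} uses the theorems of \'Ecalle \cite{Ec}, Voronin \cite{Vor} and Yoccoz \cite{Yoc}, and an iteration modelled on Brjuno's \cite{Brj}.

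Section \ref{sec:prelim} fixes notation and Section \ref{sec:calc} contains the analytic tools. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec:gaga}, \ref{sec:mut} and \ref{sec:moduli} respectively.

\section{Preliminaries}\label{sec:prelim}
We work over $\CC$. Quivers are finite and may have loops and $2$-cycles unless we say otherwise. Paths are composed from left to right, and $l=\CC Q_0$.

\paragraph{Analytic series.}
Let $\wh F$ be the complete path algebra of $Q$. For $\phi=\sum a_ww$ put $\|\phi\|_r=\sum|a_w|r^{|w|}$. The series of finite norm form a Banach algebra $F_r$, and $\wt F=\bigcup_{r>0}F_r$ is the algebra of analytic series of \cite{HK}. In either algebra, $\fm$ is the ideal of series without terms of length $0$. Its power $\fm^N$ is generated as a right ideal by the paths of length $N$. For $\phi\in\fm\subset\wt F$ we have $\|\phi\|_r\to0$ as $r\to0$, so $\fm$ is the Jacobson radical of $\wt F$.

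A potential is a series of cycles of length at least $2$, taken up to rotation, and its norm is defined by the same formula. It is \emph{reduced} if its order is at least $3$. We write $\pi$ for the projection from series to their classes modulo the closure of the commutators.

\paragraph{Substitution.}
A \emph{tuple} is a family $X=(X_a)_{a\in Q_1}$ with $X_a\in e_{s(a)}\fm\,e_{t(a)}$. Put $\|X\|_r=\max_a\|X_a\|_r$. Then
\begin{equation}\label{subst}
\|\phi(X)\|_r\le\|\phi\|_R\qquad\text{if }\|X\|_r\le R,
\end{equation}
and likewise for potentials. If $\phi\in\fm^2$ and $\|X\|_r,\|Y\|_r\le\rho\le R/2$, changing one letter at a time gives
\begin{equation}\label{lip}
\|\phi(X)-\phi(Y)\|_r\le2\rho R^{-2}\|\phi\|_R\,\|X-Y\|_r.
\end{equation}
An analytic tuple defines an endomorphism $H:\phi\mapsto\phi(X)$ of $\wt F$. The \emph{inverse function theorem} says that $H$ is an automorphism if its linear part is invertible \cite[Proposition 3.13]{HK}. It also follows from \eqref{lip} and the contraction principle.

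\paragraph{Analytic ideals.}
Let $\cE$ be the algebra of series $P=\sum p_{u,v}\,u\otimes v$ such that $\|P\|_r=\sum|p_{u,v}|r^{|u|+|v|}$ is finite for some $r$, with product $(u\otimes v)(u'\otimes v')=uu'\otimes v'v$. It acts on $\wt F$ by $P\cdot\phi=\sum p_{u,v}u\phi v$. An \emph{analytic ideal} is an $\cE$-submodule of $\wt F$, and finite generation refers to this module structure. We write $\wh I$ for the $\fm$-adic closure of $I$ in $\wh F$, and call $I$ \emph{closed} if $I=\wh I\cap\wt F$.

Let $\fn\subset\cE$ be the ideal of series without terms of total length $0$. It lies in the Jacobson radical, by the geometric series. So Nakayama's lemma holds: if $M$ is a finitely generated $\cE$-module and $M=M'+\fn M$ for a submodule $M'$, then $M=M'$. Since $\cE/\fn^p$ is finite dimensional, so is $M/\fn^pM$.

\paragraph{Derivatives.}
For an arrow $a$ and a path $w$, put
\[
\partial_aw=\sum_{w=uav}u\otimes v,\qquad
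\partial_a^\circ w=\sum_{w=uav}v\otimes u,\qquad
D_a\pi(w)=\sum_{w=uav}vu.
\]
These operations preserve analyticity, and
\begin{equation}\label{chain}
D_a\pi(\phi\psi)=\partial^\circ_a\phi\cdot\psi+\partial^\circ_a\psi\cdot\phi,\qquad
D_a(H\Phi)=\sum_b\partial^\circ_aH(b)\cdot H(D_b\Phi).
\end{equation}
The analytic Jacobi ideal is $\wt J(\Phi)=\sum_a\cE\cdot D_a\Phi$. Its closure is the formal Jacobi ideal $\wh J(\Phi)$. The Jacobi algebras are $\wt\Lm(Q,\Phi)=\wt F/\wt J(\Phi)$ and $\wh\Lm(Q,\Phi)=\wh F/\wh J(\Phi)$. By \eqref{chain} we have $\wt J(H\Phi)=H(\wt J(\Phi))$ for analytic automorphisms $H$, and similarly in the formal case.

\paragraph{Artin approximation.}
Let $\cO=\CC\{t_1,\dots,t_d\}$, with completion $\wh\cO$, and let $\ft$ denote the maximal ideal of either ring. Artin's theorem \cite{Artin} is the following. If $E(t,y)$ is a vector of functions holomorphic near $(0,y_0)$ and $\wh y(t)$ is a formal solution of $E(t,y)=0$ with $\wh y(0)=y_0$, then for every $c$ there is a convergent solution congruent to $\wh y$ modulo $\ft^c$.

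A \emph{finite $\cO$-algebra} is an $l$-algebra $A$ with a homomorphism from $\cO$ to its centre that makes it a finitely generated module. By Krull's theorem, $A$ embeds into $\wh A=A\otimes_\cO\wh\cO$.

\section{Differential calculus with analytic ideals}\label{sec:calc}

\subsection{A criterion for right equivalence}

\begin{prop}\label{moser}
Let $\Phi,\Theta$ be analytic potentials, let $S\subset Q_1$ and $p\ge2$, and put $J_S=\sum_{a\in S}\cE\cdot D_a\Phi$. Suppose that
\[
\Theta\in\pi(\fn^pJ_S)\qquad\text{and}\qquad D_a\Theta\in\fn J_S\ \text{ for all }a\in S.
\]
Then there is an analytic automorphism $H$ with $H(\Phi+\Theta)=\Phi$ and $H(a)-a\in\fm^p$ for all arrows $a$.
\end{prop}

\begin{proof}
Write $D\Phi$ for the column $(D_a\Phi)_{a\in S}$. By hypothesis $D\Theta=P\cdot D\Phi$ for a matrix $P$ over $\fn$, and $\Theta=\pi(U\cdot D\Phi)$ for a row $U$ over $\fn^p$. Choose $R$ so that the entries of $U$ have finite $R$-norm and the $R$-norms of the entries of $P$ sum to at most $1/2$. For $s\in[0,1]$ put $\Phi_s=\Phi+s\Theta$. Then
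\[
\Theta=\pi\big(U(1+sP)^{-1}\cdot D\Phi_s\big).
\]
Using $\pi(u\phi v)=\pi(vu\phi)$, we rewrite this as
\[
\Theta=\sum_{a\in S}\pi(\xi_{a,s}\,D_a\Phi_s),
\]
where $\xi_{a,s}\in e_{s(a)}\fm^pe_{t(a)}$ is a continuous function of $s$ with values in $F_R$. Put $\xi_{a,s}=0$ for $a\notin S$.

Consider the initial value problem
\[
\frac{dX_a}{ds}=-\xi_{a,s}(X),\qquad X_a(0)=a,
\]
in the Banach space of tuples with norm $\|\cdot\|_r$. By \eqref{lip}, on the ball of radius $2r$ the right hand side is Lipschitz and has norm $O(r^2)$, uniformly in $s$. The initial value has norm $r$. For small $r$ the solution therefore exists on all of $[0,1]$, and it satisfies $X_a(s)-a\in\fm^p$. Differentiating coefficient by coefficient gives
\[
\frac{d}{ds}\Phi_s(X(s))=\Big(\Theta-\sum_{a\in S}\pi(\xi_{a,s}D_a\Phi_s)\Big)(X(s))=0.
\]
So $H(a)=X_a(1)$ has the required properties.
\end{proof}

\subsection{Weierstrass finiteness}

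\begin{prop}\label{weier}
Let $L$ be an analytic ideal, and let $\theta_1,\dots,\theta_d\in\fm\subset\wt F$ commute with $l$. Suppose that $[\theta_i,a]\in L$ for all $i$ and all arrows $a$, and that
\[
\fm^N\subset L+\sum_i\theta_i\wt F+\fm^{N+1}
\]
for some $N\geq 1$. Then $\wt F/L$ is a finite $\cO$-algebra with $t_i$ acting as $\theta_i$, and its $\ft$-adic and $\fm$-adic topologies agree. In particular $L$ is closed.
\end{prop}

\begin{proof}
For $\phi\in\wt F$ we have $[\theta_i,\phi]=\sum_a\partial_a\phi\cdot[\theta_i,a]\in L$. If $h$ is an analytic series in $d$ free variables, then
\[
[h(\theta),\phi]=\sum_i(\partial_ih)(\theta)\cdot[\theta_i,\phi]\in L.
\]
Thus $h(\theta)$ is central modulo $L$. A word of length $n$ can be put in alphabetical order by at most $n^2$ transpositions. Hence the kernel of the abelianization map from analytic free series onto $\cO$ is the analytic ideal generated by the commutators of the variables. It follows that $h\mapsto h(\theta)$ induces a homomorphism from $\cO$ to the centre of $\wt F/L$.

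Nakayama's lemma for the finitely generated right ideal $\fm^N$ gives $\fm^N\subset L+\sum\theta_i\wt F$. So the two topologies agree, and each path $w$ of length $N$ can be written
\[
w=\lambda_w+\sum_i\theta_ig_{w,i},\qquad\lambda_w\in L,\quad g_{w,i}\in\wt F.
\]
Decompose any series as $\phi=\phi_{<N}+\sum_{|w|=N}w\phi_w$, with $\phi_w\in e_{t(w)}\wt F$ and $\phi_{<N}$ the part of length less than $N$. Define $T_i\phi=\sum_wg_{w,i}\phi_w$. Then
\[
\phi=\phi_{<N}+\sum_w\lambda_w\phi_w+\sum_i\theta_i\,T_i\phi.
\]
For a sequence $\bi=(i_1,\dots,i_k)$, $k\ge0$, put $\theta_\bi=\theta_{i_1}\cdots\theta_{i_k}$ and $T_\bi=T_{i_k}\cdots T_{i_1}$. Iterating and passing to the $\fm$-adic limit, we get
\begin{equation}\label{division}
\phi=\sum_\bi\theta_\bi\,(T_\bi\phi)_{<N}+\sum_w\Big(\sum_\bi\theta_\bi\otimes(T_\bi\phi)_w\Big)\cdot\lambda_w.
\end{equation}

Fix $r$ such that $\phi$ and all $g_{w,i}$ lie in $F_r$. Since $\sum_w\|\phi_w\|_r\le r^{-N}\|\phi\|_r$, the $T_i$ are bounded operators on $F_r$, say of norm at most $C$. So $\|T_\bi\phi\|_r\le C^k\|\phi\|_r$. The first sum in \eqref{division} is therefore $\sum_{|u|<N}h_u(\theta)u$ with all $h_u$ analytic. Choose $r'\le r$ with $C\sum_i\|\theta_i\|_{r'}<1$. Then each bracket in the second sum has finite $r'$-norm, so that sum lies in $L$. Hence the paths of length less than $N$ generate $\wt F/L$ over $\cO$. By Krull's theorem $\wt F/L$ is separated, which means that $L$ is closed.
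\end{proof}

\subsection{Equations with values in a finite algebra}

The next observation is in essence Toda's \cite{Toda}; see also \cite[Proposition 5.1]{HK}. In it we regard paths of positive length as words in free variables.

\begin{lemma}\label{nilp}
Let $\phi=\sum a_ww\in\fm$ be analytic, and let $M^0=(M^0_a)$ be complex $n\times n$ matrices all of whose sufficiently long products vanish. Then $M\mapsto\sum a_ww(M)$ is holomorphic near $M^0$. If $M(t)$ has entries in $\wh\cO$ and $M(0)=M^0$, then substituting $M(t)$ into the Taylor series of this function gives the $\ft$-adic sum $\sum a_ww(M(t))$.
\end{lemma}

\begin{proof}
In a suitable basis the $M^0_a$ are strictly upper triangular, and rescaling the basis makes their norms as small as we like. So the series converges normally near $M^0$. The order of vanishing of $w(M)$ at $M^0$ tends to infinity with $|w|$. Hence each Taylor coefficient involves only finitely many words.
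\end{proof}

Let $A$ be a finite $\cO$-algebra. A tuple in $A$ is a family $X_a\in e_{s(a)}(\rad A)e_{t(a)}$, and similarly for $\wh A$. For any such tuple and any $\phi\in\wh F$, the sum $\phi(X)$ converges $\ft$-adically in $\wh A$.

\begin{lemma}\label{artinA}\
\begin{enumerate}
\item[$(1)$] If $X$ is a tuple in $A$ and $\phi$ is analytic, then $\phi(X)\in A$.
\item[$(2)$] For $1\le j\le m$, let $\phi_j\in\fm$ be analytic, let $c_j\in A$, and let $V_j\subset A$ be an $\cO$-submodule. Suppose that a tuple $\wh X$ in $\wh A$ satisfies $\phi_j(\wh X)\in c_j+\wh V_j$ for all $j$. Then for every $c\ge1$ there is a tuple $X$ in $A$, congruent to $\wh X$ modulo $\ft^c\wh A$, with $\phi_j(X)\in c_j+V_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a basis of $A/\ft A$ to $b_1,\dots,b_n\in A$. This gives a surjection $\cO^n\to A$, and we let $\varepsilon$ be a preimage of $1$. Write
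\[
X_a=\sum_ix_{a,i}\,e_{s(a)}b_ie_{t(a)}.
\]
Left multiplication by $X_a$ lifts to a matrix $M_a(t,x)$ that is convergent in $t$ and linear in $x$. At $t=0$ it is left multiplication by an element of the radical of $A/\ft A$. So Lemma \ref{nilp} applies, and for $\phi\in\fm$ the element $\phi(X)$ is the image of $\phi(M(t,x))\varepsilon$. This proves $(1)$.

For $(2)$, lift $c_j$ to $\cO^n$, and let $G_j$ be a matrix whose columns generate the preimage of $V_j$. The conditions become
\[
\phi_j(M(t,x))\varepsilon=c_j+G_j(t)y_j
\]
with unknowns $x$ and $y_j$. These equations are holomorphic near the value at $t=0$ of the given formal solution, so Artin's theorem applies.
\end{proof}

\section{Comparison theorem for analytic potentials}\label{sec:gaga}

We first treat the algebras. Here the relations need not come from a potential.

\begin{theorem}\label{finite}
Let $I\subset\fm$ be a finitely generated analytic ideal such that $\wh A=\wh F/\wh I$ is a finitely generated module over its centre. Then $I$ is closed, and for some $d$ the algebra $\wt F/I$ is a finite $\cO$-algebra whose $\ft$-adic and $\fm$-adic topologies agree.
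\end{theorem}

\begin{proof}
Let $Z$ be the centre of $\wh A$ and $Z_+=Z\cap\rad\wh A$. Since $Z/Z_+$ embeds into $l$, the ideal $Z_+\wh A$ has finite codimension. It therefore contains all paths of some length $N$. Choose $\tau_1,\dots,\tau_d\in Z_+$ such that these finitely many paths lie in $\sum\tau_i\wh A$. By completeness, $t_i\mapsto\tau_i$ makes $\wh A$ a finitely generated $\wh\cO$-module.

\emph{Step 1: a convergent algebra $B$.}
Choose an exact sequence
\[
\wh\cO^{\,n_2}\xrightarrow{\ \wh f\ }\wh\cO^{\,n_1}\xrightarrow{\ \wh g\ }\wh\cO^{\,n}\longrightarrow\wh A\longrightarrow0
\]
with $\wh g(0)=0$. Lift the multiplication of $\wh A$ to a bilinear map $\wh\mu$ on $\wh\cO^{\,n}$, and lift the vertices and arrows to vectors $\wh\varepsilon_i$ and $\wh x_a$. Let $\rho_1,\dots,\rho_m$ generate $I$. Write $u*v=\mu(u,v)$ and $\varepsilon=\sum\varepsilon_i$, and let $M_a$ be the matrix of $v\mapsto x_a*v$. Our data solve the following problem in unknowns $f,g,\mu,\varepsilon_i,x_a$: we have $gf=0$, and the vectors
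\begin{gather*}
g(z)*u,\qquad u*g(z),\qquad(u*v)*w-u*(v*w),\qquad\varepsilon*u-u,\qquad u*\varepsilon-u,\\
\varepsilon_i*\varepsilon_j-\delta_{ij}\varepsilon_i,\qquad
(\varepsilon_{s(a)}*x_a)*\varepsilon_{t(a)}-x_a,\qquad\rho_j(M)\varepsilon
\end{gather*}
lie in $\im g$, where $u,v,w,z$ run over the standard basis vectors. Take preimages under $g$ as further unknowns. The resulting finite system of equations is holomorphic by Lemma \ref{nilp}, because at $t=0$ the $M_a$ are the left multiplications by the arrows on $\wh A/\ft\wh A$.

By the Artin--Rees lemma there is $k$ such that every element of order at least $j$ in $\im\wh f$ or $\im\wh g$ has a preimage of order at least $j-k$, for all $j$. Fix $c>\max(k,1)$, and take a convergent solution congruent to the formal one modulo $\ft^c$. Then $B=\operatorname{coker}g$ is a finite $\cO$-algebra, and there is an isomorphism of $\cO$-algebras
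\begin{equation}\label{trunc}
B/\ft^cB\cong\wh A/\ft^c\wh A
\end{equation}
taking $\varepsilon_i$ to $e_i$ and $x_a$ to $a$. So $x$ is a tuple in $B$. By Lemma \ref{artinA}(1), evaluation at $x$ is a homomorphism $\alpha:\wt F\to B$. Its completion kills the $\rho_j$, and so induces $\beta:\wh A\to\wh B$.

\emph{Step 2: $\beta$ is an isomorphism.}
The composite of $\beta$ with the projection to \eqref{trunc} is the natural projection. Thus $\beta$ is surjective modulo $(\rad\wh B)^2$, and hence surjective. Moreover $\beta(\tau_i)\equiv t_i$ modulo $\ft^2\wh B$, so $\beta(\ft\wh A)=\ft\wh B$ by Nakayama's lemma. We obtain surjections $\wh A/\ft^j\wh A\to\wh B/\ft^j\wh B$ for all $j$.

It remains to see that the target is at least as large as the source. For this it suffices to show that the initial form of each nonzero $y\in g(\wh\cO^{\,n_1})$ is the initial form of an element of $\im\wh g$. Let $y$ have order $e$, and write $y=g(v)$ with $v$ of maximal order $j$. If $j+c>e$, then $\wh g(v)$ has the same initial form as $y$. Otherwise $\wh g(v)$ has order at least $j+c$. Then $v=v'+\wh f(w)$, where $v'$ has order at least $j+c-k$ and $w$ has order at least $j-k$. The vector
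\[
v-f(w)=v'+(\wh f-f)(w)
\]
is a preimage of $y$ under $g$ of order at least $j+c-k>j$. This contradicts the choice of $v$.

So $\beta$ is bijective. Since $B\subset\wh B$, the kernel of $\alpha$ is $K=\wh I\cap\wt F$.

\emph{Step 3: $\alpha$ is surjective.}
Choose finitely many generators of the $\cO$-module $\rad B$, each lying in some $e_vBe_{v'}$, and include all $t_ie_v$ among them. Adjoin to $Q$ an arrow $y$ for each generator. Let $\wt F'$ be the analytic path algebra of the larger quiver, with radical $\fm'$. Evaluation gives a surjection $\alpha':\wt F'\to B$ with $\alpha'(\fm')=\rad B$.

By \eqref{trunc}, the arrows of $Q$ span $\rad B/(\rad B)^2$. For each new arrow $y$ we can therefore find an element
\[
\eta_y=y-\ell_y-\nu_y\in\ker\alpha'
\]
parallel to $y$, where $\ell_y$ is a linear combination of arrows of $Q$ and $\nu_y\in\fm'^2$. The substitution $G$ that fixes the old arrows and sends $y$ to $\eta_y$ is an automorphism of $\wt F'$, by the inverse function theorem. The surjection $\alpha'G$ is evaluation at the tuple $(x,0)$. So its image is that of $\alpha$.

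\emph{Step 4: $I=K$.}
By Step 3, each $t_i$ lifts to some $\theta_i\in\fm\subset\wt F$, which we may take to commute with $l$. Then $[\theta_i,a]\in K$. The $\theta_i$ generate an ideal of finite codimension in $\wh A$, and so do their squares. Hence both families satisfy the second hypothesis of Proposition \ref{weier}, for every analytic ideal $L$ containing $I$.

First take $L=I+\sum_{i,a}\cE\cdot[\theta_i,a]$. By Proposition \ref{weier} it is closed, and it lies between $I$ and $K$. So $L=K$, and $K$ is finitely generated.

Next take $L=I+\fn K$. We have
\[
[\theta_i^2,a]=\theta_i[\theta_i,a]+[\theta_i,a]\theta_i\in\fn K.
\]
Proposition \ref{weier}, applied to the $\theta_i^2$, shows that this ideal is closed too. Thus $K=I+\fn K$, and Nakayama's lemma gives $K=I$. The first application of Proposition \ref{weier} now yields the remaining assertions.
\end{proof}

Taking $I=\wt J(\Phi)$ proves Theorem \ref{main1}(1). To pass from algebras to potentials, we solve equations in a slightly larger algebra than the Jacobi algebra.

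\begin{theorem}\label{approx}
Let $\Phi,\Psi$ be analytic potentials, and suppose that $\wh\Lm(Q,\Phi)$ is a finitely generated module over its centre. Let $\wh H$ be a formal automorphism with $\wh H(\Psi)=\Phi$, and let $p\ge2$. Then there is an analytic automorphism $H$ with $H(\Psi)=\Phi$ and $H(a)\equiv\wh H(a)$ modulo $\fm^p$ for all arrows $a$.
\end{theorem}

\begin{proof}
Put $J=\wt J(\Phi)$, $\fa=\fn^pJ$ and $A=\wt F/\fa$. By Theorem \ref{finite}, there are $\theta_1,\dots,\theta_d\in\fm$ that commute with $l$, are central modulo $J$, and satisfy $\fm^{n}\subset J+\sum\theta_i^{p+1}\wt F$ for some $n$. Then
\[
[\theta_i^{p+1},a]=\sum_{j=0}^p\theta_i^j[\theta_i,a]\theta_i^{p-j}\in\fa,\qquad
\fm^{n+p}\subset\fa+\sum_i\theta_i^{p+1}\wt F.
\]
By Proposition \ref{weier}, $A$ is a finite $\cO$-algebra with completion $\wh A=\wh F/\wh\fa$. The subspace $J/\fa$ of $A$ is finite dimensional. It is therefore closed in $\wh A$, and there is $N\ge p$ with
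\begin{equation}\label{AR}
J\cap\fm^{N-1}\subset\fa.
\end{equation}

Choose analytic series $\phi,\psi\in\fm$ representing $\Phi,\Psi$, and let $\wh X_a$ be the image of $\wh H(a)$ in $\wh A$. Since $\wh H(D_b\Psi)\in\wh J(\Phi)$, the elements $c_b=(D_b\Psi)(\wh X)$ lie in $J/\fa\subset A$. The space $V=[A,A]$ is an $\cO$-submodule, because $\cO$ acts centrally. Its closure in $\wh A$ is $\wh V$, so $\psi(\wh X)\in\phi+\wh V$. By Lemma \ref{artinA}(2), there is a tuple $X$ in $A$, congruent to $\wh X$ modulo $\fm^N$, such that
\[
(D_b\Psi)(X)=c_b\quad(b\in Q_1),\qquad\psi(X)\in\phi+[A,A].
\]

Lift $X$ to an analytic tuple $(G(a))$ with $G(a)\equiv\wh H(a)$ modulo $\fm^N$. Then $G$ is an analytic automorphism, and $\Theta=G(\Psi)-\Phi$ has order at least $N$. The first equations say that $G(D_b\Psi)\in J$. Hence $D_a\Theta\in J$ by \eqref{chain}, and so $D_a\Theta\in\fn J$ by \eqref{AR}. The last condition says that $\Theta\in\pi(\fn^pJ)$. Proposition \ref{moser} with $S=Q_1$ gives an analytic automorphism $G'$, equal to the identity modulo $\fm^p$, with $G'G(\Psi)=\Phi$. Take $H=G'G$.
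\end{proof}

\section{Mutation of analytic structures}\label{sec:mut}
In this section quivers have no loops.

\subsection{The reduced part}
After a linear change of arrows, the quadratic part of a potential has the form $T=\sum_iy_iz_i$, where the $y_i$ and $z_i$ are distinct arrows \cite[Proposition 4.4]{DWZ}. Such a $T$ is called \emph{trivial}. Let $S$ be the set of these arrows, and let $\kappa$ be the substitution that sends them to $0$. The existence statement below is the separation lemma of \cite{HK}, for which we give a short proof.

\begin{prop}\label{split}
An analytic potential $\Phi$ with quadratic part $T$ is analytically right equivalent to $\Phi_{\rm red}+T$, where $\Phi_{\rm red}$ is reduced, analytic and involves no arrow of $S$. The analytic class of $\Phi_{\rm red}$ depends only on that of $\Phi$.
\end{prop}

\begin{proof}
Let $G$ fix the arrows outside $S$ and send $y_i\mapsto D_{z_i}\Phi$ and $z_i\mapsto D_{y_i}\Phi$. Its linear part is the identity, so it is an automorphism. For $u\in S$ put $u^0=\kappa G^{-1}(u)\in\fm^2$. All $D_{u'}\Phi$ with $u'\in S$ vanish under the substitution $u\mapsto u^0$. Hence $u\mapsto u+u^0$ transforms $\Phi$ into $\Phi_{\rm red}+T+\Theta$, where every cycle of $\Theta$ has length at least $3$ and contains at least two letters from $S$. For the potential $\Phi_{\rm red}+T$, the ideal $J_S$ is generated by $S$. So Proposition \ref{moser} with $p=2$ removes $\Theta$.

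The quadratic part determines the quivers of the two summands up to isomorphism. For uniqueness we may therefore assume that $H(\Phi_1+T)=\Phi_2+T$, where $H$ is an analytic automorphism and $\Phi_1,\Phi_2$ are reduced and do not involve $S$. The linear part of $H$ fixes $T$, so it preserves the span of the derivatives of $T$, which is the span of $S$. Consequently $\kappa H$ restricts to an analytic automorphism $H_0$ of the path algebra on the remaining arrows. Applying $\kappa$ gives
\[
\Theta:=H_0(\Phi_1)-\Phi_2=-\sum_i\pi\big(\kappa H(y_i)\,\kappa H(z_i)\big).
\]
Since $S\subset\wt J(\Phi_1+T)$, we have $H(S)\subset\wt J(\Phi_2+T)$. Thus all factors on the right lie in $\wt J(\Phi_2)\subset\fm^2$. It follows that $\Theta\in\pi(\fn^2\wt J(\Phi_2))$, and that $D_a\Theta\in\fn\wt J(\Phi_2)$ by \eqref{chain}. By Proposition \ref{moser}, $\Phi_1\sim_a\Phi_2$.
\end{proof}

\subsection{Mutation}
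Let $k$ be a vertex on no $2$-cycle. Write $\beta=(\beta_i)$ for the column of arrows ending at $k$ and $\alpha=(\alpha_j)$ for the row of arrows starting at $k$, and put $e=1-e_k$. Then $e\wt Fe$ is the analytic path algebra of the quiver obtained by deleting $k$ and adding arrows $c_{ij}=[\beta_i\alpha_j]$, since lengths of paths change by a factor of at most $2$. A potential $\Phi$ gives a potential $\underline\Phi$ on this quiver. The premutation of \cite{DWZ} adds a row $\beta^*$ and a column $\alpha^*$ of reversed arrows, and has potential
\[
\wt\mu_k\Phi=\underline\Phi+\pi(\beta^*c\,\alpha^*).
\]
The mutation $\mu_k\Phi$ is its reduced part.

\begin{theorem}\label{mutation}
Let $\Phi$ be a reduced analytic potential. The analytic class of $\mu_k\Phi$ depends only on that of $\Phi$, and $\mu_k\mu_k\Phi\sim_a\Phi$. Hence $\mu_k$ is a bijection from the analytic structures on $\Phi$ to those on $\mu_k\Phi$.
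\end{theorem}

\begin{proof}
An analytic automorphism $H$ satisfies $H(\beta)=B\beta$ and $H(\alpha)=\alpha A$ for matrices $A,B$ over $e\wt Fe$. They are invertible because their constant terms are. The restriction of $H$ to $e\wt Fe$ sends $c$ to $BcA$ and $\underline\Phi$ to $\underline{H\Phi}$. Extend it by $\beta^*\mapsto\beta^*B^{-1}$ and $\alpha^*\mapsto A^{-1}\alpha^*$. This analytic automorphism sends $\wt\mu_k\Phi$ to $\wt\mu_kH\Phi$. The first assertion now follows from Proposition \ref{split}.

Premutating twice, with new arrows $c^*_{ji}=[\alpha_j^*\beta_i^*]$, gives
\[
\underline\Phi+\sum_{i,j}\pi\big(c^*_{ji}(c_{ij}+\beta_i\alpha_j)\big).
\]
As in \cite[Theorem 5.7]{DWZ}, substitute $\alpha\mapsto-\alpha$ and then $c\mapsto c+\beta\alpha$. The result is
\[
\Phi+\sum_{i,j}\pi\big((c^*_{ji}+g_{ji})c_{ij}\big),
\]
where the $g_{ji}\in\fm$ are analytic and do not involve $c^*$. The substitution $c^*\mapsto c^*-g$ shows that $\wt\mu_k\wt\mu_k\Phi$ has reduced part $\Phi$. The trivial summand of $\wt\mu_k\Phi$ has no arrow at $k$, so the second premutation leaves it unchanged. By the first paragraph, $\mu_k\mu_k\Phi$ is also a reduced part of $\wt\mu_k\wt\mu_k\Phi$. Proposition \ref{split} gives $\mu_k\mu_k\Phi\sim_a\Phi$. The last assertion follows because mutation also respects formal right equivalence \cite[Theorems 4.6 and 5.2]{DWZ}.
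\end{proof}

\section{Analytic structures and holomorphic dynamics}\label{sec:moduli}

\subsection{Potentials attached to germs}
We begin with an invariant of analytic right equivalence. A representation with dimension $1$ at each vertex is a point $p\in\CC^{Q_1}$. Let $C_\Phi$ be the germ at $0$ of the set of points satisfying all relations $D_a\Phi=0$. For small $p,p'\in C_\Phi$, let $Z_\Phi(p,p')$ be the set of $u\in\CC^{Q_1}$ such that the representation
\[
a\longmapsto\begin{pmatrix}p_a&u_a\\0&p'_a\end{pmatrix}
\]
satisfies the relations. An analytic series converges on these matrices for small $p,p'$ and all $u$, and the corner entry of its value is linear in $u$. So $Z_\Phi(p,p')$ is a vector space.

Suppose that $H(\Psi)=\Phi$ with $H$ analytic. Since $H(\wt J(\Psi))=\wt J(\Phi)$, evaluating the series $H(a)$ gives a biholomorphic germ $h$ of $(\CC^{Q_1},0)$ with $h(C_\Phi)=C_\Psi$. In the same way it gives linear isomorphisms
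\begin{equation}\label{Z}
Z_\Phi(p,p')\cong Z_\Psi(h(p),h(p'))
\end{equation}
for small $p,p'$.

\begin{theorem}\label{germs}
Let $f,g$ be invertible holomorphic germs fixing $0$. If they are formally conjugate, then $W_f$ and $W_g$ are formally right equivalent. We have $W_f\sim_aW_g$ if and only if $g$ is analytically conjugate to $f$ or to its inverse $f^{-1}$.
\end{theorem}

\begin{proof}
For $U=\sum U_{ij}s^it^j$ put $U\cdot y=\sum U_{ij}x^iyx^j$ and $W[U]=\pi(z\,(U\cdot y))$. Thus $W_f=W[s-f(t)]$. If $V$ is a unit, the substitution $y\mapsto V\cdot y$ sends $W[U]$ to $W[UV]$.

Suppose that $f\circ\chi=\chi\circ g$ with $\chi$ invertible. The substitution $x\mapsto\chi(x)$ sends $W_f$ to $W[\chi(s)-\chi(g(t))]$, and $\chi(s)-\chi(g(t))$ is a unit times $s-g(t)$. So $W_f$ and $W_g$ are right equivalent, analytically if $\chi$ converges. Exchanging $y$ and $z$ sends $W_f$ to $W[t-f(s)]$, and $t-f(s)$ is a unit times $s-f^{-1}(t)$. So $W_f\sim_aW_{f^{-1}}$.

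For the converse, write $f=\sum f_ns^n$ and $q=f_1$. The cyclic derivatives of $W_f$ are
\[
xy-yf(x),\qquad zx-f(x)z,\qquad yz-\sum_nf_n\sum_{i+j=n-1}x^izy\,x^j.
\]
The germ $C_{W_f}$ is thus:
\begin{enumerate}
\item[$\bullet$] all of $\CC^3$, if $f$ is the identity;
\item[$\bullet$] the union of the $x$-axis and the plane $x=0$, if $q=1$ and $f$ is not the identity;
\item[$\bullet$] the union of the three axes, if $q\ne1$.
\end{enumerate}
For points $s,t$ of the $x$-axis, $Z_{W_f}(s,t)$ is defined by
\[
(s-f(t))u_y=0,\qquad(t-f(s))u_z=0.
\]
It has dimension greater than $1$ exactly on the union of the graphs of $f$ and $f^{-1}$. For points $s,t$ of the $y$-axis the equations are $(t-qs)u_x=(s-qt)u_z=0$. So there we get the graphs of multiplication by $q$ and $q^{-1}$, and the same holds for the $z$-axis.

Let $[f]$ denote the class of $f$ up to analytic conjugacy and inversion. We have attached such a class to each one-dimensional component of $C_{W_f}$. By \eqref{Z}, the resulting multiset is an analytic invariant of $W_f$. In the three cases it is $\emptyset$, $\{[f]\}$ and $\{[f],[q],[q]\}$. Each of these determines $[f]$.
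\end{proof}

\begin{corollary}\label{parabolic}
The potentials $z(xy-yx-xyx)$ and $z(xy-yx-yx^2-yx^3)$ are formally but not analytically right equivalent. They have uncountably many analytic structures.
\end{corollary}

\begin{proof}
The first is $W[s-t-st]\sim_aW_g$ for $g(s)=s/(1-s)$. The second is $W_f$ for $f(s)=s+s^2+s^3$. Conjugating a germ $s+s^2+\cdots$ by $s+\lambda s^m$ changes its coefficient of $s^{m+1}$ by $\pm(m-2)\lambda$ and leaves the lower ones unchanged. Since $f\equiv g$ modulo $s^4$, they are formally conjugate.

The germ $g$ is conjugate to its inverse by $s\mapsto-s$. So if the potentials were analytically equivalent, we would have $f\circ\chi=\chi\circ g$ with $\chi$ convergent and invertible. Then $\psi(w)=\chi(-1/w)$ satisfies $\psi(w+1)=f(\psi(w))$ near $\infty$. As $f$ is a polynomial, the formula $f^{\circ n}(\psi(w-n))$, $n\gg0$, defines an entire function. It agrees with $\psi$ on a left half-plane, hence in a neighbourhood of $\infty$. So it tends to $0$ at $\infty$ without being zero, which contradicts Liouville's theorem.

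Finally, the formal conjugacy class of $g$ contains uncountably many analytic conjugacy classes \cite{Ec,Vor}, and Theorem \ref{germs} identifies at most two at a time.
\end{proof}

\subsection{Small divisors}
Let $W$ be a potential on any quiver, all of whose cycles have length $d$. A derivation $\xi$ has \emph{degree} $m$ if it sends arrows to combinations of paths of length $m+1$. Put $|\xi|=\max_a\|\xi(a)\|_1$. We call $\omega:\ZZ_{>0}\to[1,\infty)$ a \emph{bound for $W$} if, whenever $\xi$ has degree $m$ with $1\le m\le n$, there is $\xi'$ of degree $m$ such that
\[
\xi'(W)=\xi(W),\qquad|\xi'|\le\omega(n)\,\|\xi(W)\|_1.
\]

\begin{prop}\label{newton}
If $W$ has a bound with $\sum_k2^{-k}\log\omega(2^k)<\infty$, then $W$ has exactly one analytic structure.
\end{prop}

\begin{proof}
Call an automorphism unipotent if its linear part is the identity. After a linear change of arrows, it suffices to treat an analytic potential $\Phi_0$ that is the image of $W$ under a unipotent formal automorphism. Choose $r_0\le1$ and $M\ge1$ with $\|\Phi_0\|_{r_0}\le M$. We construct potentials $\Phi_k$ in the same unipotent orbit and radii $r_k$ such that
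\[
\operatorname{ord}(\Phi_k-W)\ge d+2^k,\qquad\|\Phi_k\|_{r_k}\le M.
\]

Given $\Phi_k=\wh H(W)$, put $n=2^k$. Let the derivation $\eta$, of degree $j\ge1$, be the lowest order part of $a\mapsto\wh H(a)-a$. If $j<n$, then $\eta(W)=0$, and we may replace $\wh H$ by $\wh H\circ\exp(-\eta)$, which increases $j$. So we may assume that $j\ge n$. Then for $n\le m<2n$, the component $R_m$ of length $d+m$ of $\Phi_k$ is the image of $W$ under a derivation of degree $m$. Choose $\xi_m$ of degree $m$ with $\xi_m(W)=-R_m$ and $|\xi_m|\le\omega(2n)\|R_m\|_1$. Put
\[
H_k(a)=a+\sum_{n\le m<2n}\xi_m(a),\qquad\Phi_{k+1}=H_k(\Phi_k).
\]
Then $\Phi_{k+1}-W$ has order at least $d+2n$. Define $r_{k+1}=\rho r_k$, where
\[
\rho^n=\frac{r_k^d}{3nM\omega(2n)}\le\frac13.
\]
We have
\[
\|H_k(a)-a\|_{r_{k+1}}\le r_{k+1}\,\rho^n\omega(2n)\sum_mr_k^m\|R_m\|_1\le\frac{r_{k+1}}{3n}.
\]
Since $(1+\frac1{3n})3^{-1/n}\le1$, it follows that $\|H_k(a)\|_{r_{k+1}}\le r_k$. By \eqref{subst}, $\|\Phi_{k+1}\|_{r_{k+1}}\le M$. This completes the construction.

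The numbers $\ell_k=-\log r_k$ satisfy
\[
\ell_{k+1}=(1+2^{-k}d)\,\ell_k+2^{-k}\log\big(3\cdot2^kM\omega(2^{k+1})\big).
\]
By the hypothesis on $\omega$ they are bounded, so $r=\inf r_k$ is positive. The automorphisms $G_k=H_k\circ\dots\circ H_0$ converge $\fm$-adically to a unipotent automorphism $G$ with $G(\Phi_0)=W$. By \eqref{subst}, $\|G_k(a)\|_r\le r_0$ for all $k$. Hence $\|G(a)\|_r\le r_0$, and $G$ is analytic.
\end{proof}

Let $|q|=1$, with $q$ not a root of unity, and put $\Omega(n)=\min_{1\le j\le n}|q^j-1|$. \emph{Brjuno's condition} \cite{Brj} is
\[
\sum_k2^{-k}\log\frac1{\Omega(2^k)}<\infty.
\]
Every germ with multiplier $q$ has a unique formal linearization tangent to the identity. Yoccoz \cite{Yoc} proved that if the condition fails, then $qs+s^2$ is not analytically linearizable.

\begin{theorem}\label{brjuno}
Let $|q|=1$. The potential $W_q=xyz-q\,xzy$ has exactly one analytic structure if and only if $q$ is a root of unity or satisfies Brjuno's condition.
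\end{theorem}

\begin{proof}
The relations of $W_q$ are
\[
xy=qyx,\qquad yz=qzy,\qquad zx=qxz.
\]
If $q^n=1$, then $x^n,y^n,z^n$ are central and Theorem \ref{approx} applies. Assume from now on that $q$ is not a root of unity. If Brjuno's condition fails, then $W_q-zyx^2$ gives a second analytic structure, by Yoccoz's theorem and Theorem \ref{germs}.

Suppose that the condition holds. For a word $w$, each of the potentials $\pi(w(xy-qyx))$, $\pi(w(yz-qzy))$ and $\pi(w(zx-qxz))$ equals $\xi(W_q)$ with $|\xi|=1$. So, at the cost of a derivation of norm $1$, we can exchange two adjacent letters of a cycle, multiplying it by a scalar of modulus $1$. Let $R=\xi(W_q)$ be homogeneous of length $N$. At a cost of at most $N^2\|R\|_1$, we reduce it to
\[
\sum_{i+j+k=N}\lambda_{ijk}\,\pi(x^iy^jz^k),\qquad\sum|\lambda_{ijk}|\le\|R\|_1.
\]
If $i>0$, moving one letter $x$ across $y^jz^k$ produces $(1-q^{j-k})\pi(x^iy^jz^k)$ at a cost of at most $N$. Likewise we obtain the factor $1-q^{k-i}$ if $j>0$, and $1-q^{i-j}$ if $k>0$. If one of the available factors is nonzero, the term is removed at a cost of at most $|\lambda_{ijk}|N/\Omega(N)$.

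If they all vanish, consider the linear form on the quantum polynomial ring that takes the coefficient of $x^iy^jz^k$ in the basis of ordered monomials. It kills the commutators with $x$, $y$ and $z$, so it is a trace. It therefore vanishes on $R$, which gives $\lambda_{ijk}=0$.

Thus $\omega(n)=N^2+N/\Omega(N)$, with $N=n+3$, is a bound for $W_q$. Proposition \ref{newton} now applies.
\end{proof}

\subsection{An example without loops and $2$-cycles}
Let $Q$ be the quiver of local $\mathbb P^2$, with vertices $i\in\ZZ/3$ and arrows $x_i,y_i,z_i:i\to i+1$. Put $x=\sum x_i$, and similarly for $y$ and $z$. The formula for $W_f$ defines a potential on $Q$ whenever $f\in s\,\CC\{s^3\}$.

\begin{prop}\label{P2}
Let $|q|=1$, and suppose that $q$ is not a root of unity and fails Brjuno's condition. Put $f(s)=qs(1+s^3)^{1/3}$. Then the potentials $W_f$ and $W_q$ on $Q$ are formally but not analytically right equivalent.
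\end{prop}

\begin{proof}
The germ $f$ commutes with multiplication by cube roots of unity. By uniqueness, so does its formal linearization $\chi$, that is, $\chi\in s\,\CC[[s^3]]$. The substitutions in the proof of Theorem \ref{germs} then respect sources and targets, and give a formal right equivalence on $Q$.

Suppose that there is an analytic one, with induced map $h:C_{W_f}\to C_{W_q}$. Let $p(s)$ be the point with all $x_i=s$ and all $y_i=z_i=0$. For small $s\ne0$, some arrow from $i$ to $i+1$ is nonzero at $h(p(s))$, for every $i$. The relations $x_iy_{i+1}=qy_ix_{i+1}$ and their analogues then show that each letter is zero either on all three of its arrows or on none. Two nonzero letters would force $q^3=1$. So exactly one letter is nonzero, and it is the same for all small $s\neq 0$. The product of its three values is a holomorphic function $P(s)=\gamma s^3+\cdots$ with $\gamma\ne0$.

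The space $Z_{W_f}(p(f(t)),p(t))$ has dimension greater than $3$: the corner entries of the $x_i$ are free, and those of the $y_i$ may take any common value. On the other hand, the equations for $Z_{W_q}(h(p(s)),h(p(t)))$ leave three corner entries free and consist of two cyclic $3\times3$ linear systems. Their determinants are $P(s)-q^3P(t)$ and $P(t)-q^3P(s)$, up to sign. By \eqref{Z}, $P\circ f=q^{\pm3}P$, and the leading terms show that the sign is $+$.

A cube root of $P$ therefore linearizes $f$, so $\chi$ converges. Passing to the variable $S=s^3$, we find that $q^3S(1+S)$ is analytically linearizable. Since $|q^{3j}-1|\le3|q^j-1|$, the number $q^3$ also fails Brjuno's condition. This contradicts Yoccoz's theorem.
\end{proof}

\end{document}
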